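\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\fpt}{fpt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Kodaira dimension one in positive characteristic]{Threefolds of Kodaira dimension one in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p>5$, one pluricanonical degree, independent of $p$, defines the Iitaka fibration of every threefold of Kodaira dimension one whose minimal model has a normal general fiber which is neither abelian nor bielliptic. The threefold may be uniruled, and the fiber need not be log canonical. The proof rests on a positivity theorem for fibrations over curves which holds in every dimension and every positive characteristic.
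\end{abstract}
\maketitle

\section{Introduction}
Hacon and McKernan \cite{hm} conjectured that the Iitaka fibration of a smooth projective variety is given by a pluricanonical system whose degree depends only on the dimension.

We recall what is known. Over $\mathbb C$, Fujino and Mori \cite{fm} treated Kodaira dimension one, and Birkar and Zhang \cite{bz} treated every Kodaira dimension, with a degree which also depends on two invariants of the general fiber. H.-K. Chen \cite{ch} found an explicit degree for threefolds of Kodaira dimension one. The conjecture in characteristic zero has now been proved by OpenAI \cite{oai}, and Hu, Liu and Shen \cite{hls} gave a second proof.

In positive characteristic, Katsura and Ueno \cite{ku} settled the case of elliptic surfaces. For threefolds, minimal models exist when $p>5$, and they are good in Kodaira dimension one \cite{dw}. However, the arguments above use the canonical bundle formula, and both the positivity of its moduli part and the bound on its denominators come from Hodge theory. In characteristic $p$ the general fiber can have singularities which are not log canonical, and the moduli part can be negative. We supply substitutes for both ingredients and prove the following.

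\begin{thm}\label{mt}
There is a positive integer $m_0$ with the following property. Let $V$ be a smooth projective threefold of Kodaira dimension one over an algebraically closed field of characteristic $p>5$. Let $F$ be a general fiber of the Iitaka fibration of a minimal model of $V$. Assume that $F$ is normal, and is neither an abelian nor a bielliptic surface. Then $|mK_V|$ defines the Iitaka fibration for every positive multiple $m$ of $m_0$.

Moreover, the Iitaka volumes of all these threefolds, for all $p>5$ together, satisfy the descending chain condition.
\end{thm}

The theorem covers all K3 and Enriques fibrations, including supersingular ones and those with wild monodromy. It also covers fibrations by singular rational surfaces with trivial canonical class. The substitute for positivity has no restriction on the dimension, the prime or the special fibers.

\begin{thm}\label{pos}
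Let $f\colon Y\to C$ be a fibration from a normal projective variety to a smooth curve over an algebraically closed field of characteristic $p>0$. Assume that the generic fiber is regular. Let $\Sigma$ be a reduced divisor on $C$ with $\deg(K_C+\Sigma)\geq0$. Let $\Delta\geq(f^*\Sigma)_{\rm red}$ be a vertical $\Q$-divisor such that $K_Y+\Delta$ is $\Q$-Cartier and $f$-nef. If the $F$-pure threshold of a general fiber in $Y$ is at least $\epsilon$ at each of its points, then
\[K_Y+\Delta-\epsilon f^*(K_C+\Sigma)\]
is nef. One may take $\epsilon=1/\mu$ if all points of a general fiber have multiplicity at most $\mu$.
\end{thm}

\begin{cor}\label{all}
Let $f\colon X\to C$ be a fibration as in Theorem \ref{pos}, with $K_X\sim_\Q f^*A$ and $\deg A>0$. Let $b$ be a positive integer such that $bK_X$ is trivial on the generic fiber. Assume that all points of a general fiber $F$ have multiplicity at most $\mu$.
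\begin{enumerate}[(1)]
\item $|mK_X|$ defines $f$ if $m$ is divisible by $b\cdot(2\mu)!$ and $m\geq2\mu+5/\deg A$.
\item If $C$ is not rational, the inequality in (1) holds as soon as $m\geq 6b\cdot(2\mu)!$.
\item Assume that $\chi=\chi(\Oo_F)\neq0$ and that $bK_X$ is Cartier. Then $|mK_X|$ is base point free and defines $f$ if $m$ is divisible by $b\chi$ and $m\geq3\max\{\mu,b|\chi|\}$.
\end{enumerate}
\end{cor}

The closest earlier results to Theorem \ref{pos} are Patakfalvi's semipositivity theorem \cite{pa}, which corresponds to $F$-pure fibers and $\epsilon=1$, and the pseudo-effectivity results of Ejiri and Patakfalvi \cite{ep}, which allow worse fibers. For boundedness we need an explicit $\epsilon$ and a contribution from the multiple fibers.

Theorem \ref{mt} falls short of the full conjecture for threefolds of Kodaira dimension one in positive characteristic. For abelian, bielliptic or non-normal fibers, and for $p\leq5$, we obtain only Corollary \ref{all}. We do not compute $m_0$.

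Here is the idea of the proof. Let $X$ be a minimal model and write $K_X=f^*A$. We apply the Cartier operator to top forms multiplied by powers of an equation of the diagonal of $C\times C$, and restrict the result to a horizontal curve. This proves Theorem \ref{pos}, which bounds the genus of $C$ and the number of fibers of high multiplicity in terms of $\deg A$. It remains to bound $\deg A$ from below. We pass to a dlt model of a special fiber and show that a fixed multiple of its log canonical divisor is Cartier. Since $\chi(\Oo_F)\neq0$, this forces the coefficients of $A$ to have the same form as in \cite{fm}. No information about monodromy is needed.

The use of jets to control the Frobenius trace follows \cite{ms}. Bounding denominators through strata of special fibers is familiar in characteristic zero; see \cite{hls}. The role of $\chi(\Oo_F)$ is a form of the relation between the index and Euler characteristics studied in \cite{elw}.

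Section \ref{sp} collects the results we quote. Theorem \ref{pos} is proved in Section \ref{spos}, and fibers of non-zero Euler characteristic are studied in Section \ref{schi}. Section \ref{sb} contains the proof of Theorem \ref{mt} and some examples.

\section{Preliminary}\label{sp}
We work over an algebraically closed field $k$ of characteristic $p>0$. A \emph{fibration} $f\colon Y\to C$ is a morphism onto a smooth projective curve with $f_*\Oo_Y=\Oo_C$. We write $g$ for the genus of $C$, $F$ for a general fiber and $F_P=f^*P$. The generic fiber is regular exactly when $Y$ is smooth along $F$. The \emph{standard coefficients} are $1$ and the numbers $1-1/j$ for positive integers $j$. We abbreviate the descending chain condition by DCC.

\subsection{The divisor on the base}\label{sA}
Let $f\colon X\to C$ and $b$ be as in Corollary \ref{all}. Choose a rational $b$-canonical form $\omega$ with vertical divisor, and represent $K_X$ by $\frac1b\dv\omega$. This divisor is numerically trivial over $C$. By Zariski's lemma we may therefore assume that there is an equality of $\Q$-divisors
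\[K_X=f^*A,\qquad A=\sum_Pa_PP.\]
Let $u_P$ be the smallest multiplicity of a component of $F_P$. Then
\begin{equation}\label{eA}
bu_Pa_P\in\Z,\qquad H^0(X,mK_X)=H^0(C,\rd{mA})\quad\text{if } b\mid m.
\end{equation}
If $b\mid m$ and $\deg\rd{mA}\geq2g+1$, the map given by $|mK_X|$ is $f$ followed by an embedding of $C$. In that case we say that $|mK_X|$ \emph{defines} $f$. The \emph{Iitaka volume} of $X$ is $\deg A$.

\subsection{The Cartier operator}\label{sC}
Let $Y$ be a normal variety of dimension $n$, and let $q=p^e$. We denote by $\Ca$ the $e$-th iterate of the Cartier operator on rational $n$-forms. It is additive and has the following properties.
\begin{enumerate}[(C1)]
\item $\Ca(\varphi^q\eta)=\varphi\,\Ca(\eta)$ for $\varphi\in k(Y)$.
\item $q\,(\ord_G\Ca(\eta)+1)\geq\ord_G\eta+1$ for every prime divisor $G$.
\item Let $x_1,\dots,x_n$ be coordinates at a smooth point $z$, let $\varphi\in\Oo_{Y,z}$, and write $\Ca(\varphi\,dx)=\psi\,dx$. Then $\psi\in\Oo_{Y,z}$, and $\psi(z)^q$ is the coefficient of $(x_1\cdots x_n)^{q-1}$ in $\varphi$.
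\end{enumerate}
For $0\neq t\in\mm_z$, let $\nu_t(q)$ be the largest $a$ with $t^a\notin(x_1^q,\dots,x_n^q)$. The \emph{$F$-pure threshold} of the divisor of $t$ at $z$ is $\fpt_z(t)=\lim\nu_t(q)/q$. If $t$ has order at most $\mu$ at $z$, then $\nu_t(q)\geq\rd{(q-1)/\mu}$, so $\fpt_z(t)\geq1/\mu$.

\subsection{Threefolds in characteristic $p>5$}
Threefolds have log resolutions \cite{cp}, and we use the following results.
\begin{thm}\label{three}
Assume that $p>5$.
\begin{enumerate}[(1)]
\item {\rm(\cite{hx,bi,bw})} The relative minimal model program with scaling of an ample divisor can be run for a projective $\Q$-factorial klt threefold pair, and it terminates.
\item {\rm(\cite{dw})} If $X$ is a projective klt threefold such that $K_X$ is nef and $\kappa(K_X)=1$, then $K_X$ is semi-ample.
\item {\rm(\cite{hx}, \cite[Sections 4 and 5]{bi})} Let $(Y,S)$ be a $\Q$-factorial dlt threefold pair with $S$ reduced, and let $T$ be a component of $S$. Then $T$ is normal and klt, and $(K_Y+S)|_T=K_T+B_T$, where $(T,B_T)$ is lc with standard coefficients. At the generic point of a curve with coefficient $1-1/j$ in $B_T$, the $j$-th multiple of every Weil divisor on $Y$ is Cartier. At the generic point of a curve with coefficient $1$, $Y$ is smooth.
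\item {\rm(\cite{hw,abl})} If $Y$ is a $\Q$-factorial klt threefold, then $\Oo_Y(D)$ is Cohen--Macaulay for every Weil divisor $D$.
\end{enumerate}
\end{thm}

\subsection{Log Calabi--Yau surfaces}
The first two statements below are due to Alexeev. Their proofs are numerical, and the constants do not depend on the field; see \cite{al,am} and also \cite{hk}.
\begin{thm}\label{surf}
\begin{enumerate}[(1)]
\item Every DCC set $\Phi\subset[0,1]$ has a finite subset which contains the coefficients of all projective lc surface pairs $(T,B)$ with $K_T+B\equiv0$ and with coefficients in $\Phi$.
\item For every $\delta>0$ there is a positive integer $I$ with the following property. If $(T,B)$ is a projective surface pair with $K_T+B\equiv0$ and with all log discrepancies at least $\delta$, then $ID$ is Cartier for every Weil divisor $D$.
\item {\rm(\cite{abl})} If $p>5$, $T$ is a klt del Pezzo surface and $D$ is an ample Weil divisor, then $H^1(T,K_T+D)=0$. Equivalently, $H^1(T,-D)=0$.
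\end{enumerate}
\end{thm}

We also use the classification of lc surface germs \cite[Section 3.3]{ko}. A klt surface has rational singularities. Hence a Weil divisor on it is Cartier at a point if its pull-back to some normal birational model is Cartier along the fiber over that point.

\begin{lem}\label{index}
There is an even integer $N>0$ with the following property. Assume that $p>5$. Let $T$ be a projective klt surface, and let $(T,B)$ be an lc pair with standard coefficients and $K_T+B\equiv0$. Then $NB$ is integral and $N(K_T+B)$ is Cartier.
\end{lem}
\begin{proof}
We may replace $(T,B)$ by a dlt model. By Theorem \ref{surf} (1), there is a fixed multiple $N_0$ of $12$ such that $N_0B$ is integral.

Assume first that $(T,B)$ is klt. Its log discrepancies are bounded below by a fixed positive number. Otherwise we could extract divisors with coefficients increasing to $1$ from a sequence of such pairs, contrary to Theorem \ref{surf} (1). Theorem \ref{surf} (2) then applies.

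Assume now that $\rd B\neq0$. Run a $(K_T+B-\delta\rd B)$-minimal model program for a small $\delta>0$. It is crepant for $(T,B)$, so it is enough to treat its output. Thus $T$ is klt, $(T,B)$ is lc, and there is a Mori fiber space $h\colon T\to Z$ with an $h$-ample component $D$ of $\rd B$. Put $M=N_0(K_T+B)$.

On the normalization $D^\nu$ we have $(K_T+B)|_{D^\nu}=K_{D^\nu}+B_D$. This is an lc pair of degree zero with standard coefficients. Its denominators lie in $\{1,2,3,4,6\}$, so $M|_{D^\nu}$ is integral and linearly trivial. The same holds for each component of the reduced boundary of a dlt model of $(T,B)$.

Suppose that $Z$ is a curve. Then $M$ is trivial on the generic fiber, so $M\sim h^*M_Z$ for a $\Q$-divisor $M_Z$. The pull-back of $M_Z$ to $D^\nu$ is integral, and $D^\nu\to Z$ has degree at most two. Hence $2M_Z$ is integral and $2M$ is Cartier.

Suppose that $Z$ is a point. We first show that $M$ is Cartier along $D$. Pass to a dlt model. The preimage of $D$ lies in the reduced boundary, and each of its points is snc or plt. At a plt point, let $j$ be the order of the local class group. There is at most one other branch of the boundary; let $1-1/j'$ be its coefficient, with $j'=1$ if there is none. The different has coefficient $1-1/(jj')$, so $jj'$ divides $N_0$. The pull-back of $M$ is therefore Cartier at all these points, and $M$ is Cartier along $D$.

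The line bundle $\Oo_D(M)$ is trivial. We have seen this if $D$ is smooth. Otherwise $D$ is a rational curve with one node. In that case $B=D$ and $K_T+D$ is Cartier near $D$, so $\Oo_D(M)=\omega_D^{N_0}\cong\Oo_D$. By Theorem \ref{surf} (3) we have $H^1(T,M-D)=0$. Hence $H^0(T,M)\neq0$, and $M\sim0$.
\end{proof}

\section{Positivity over a curve}\label{spos}
In this section $p$ is any prime. We use the notation of Theorem \ref{pos} and put
\[n=\dim Y,\qquad S=(f^*\Sigma)_{\rm red},\qquad L=K_Y+\Delta,\qquad d=\deg(K_C+\Sigma)\geq0.\]
For an $f$-ample $\Q$-Cartier divisor $H$ define
\[\theta(H)=\inf_Z\frac{H\cdot Z}{F\cdot Z},\]
where $Z$ runs through the integral curves which dominate $C$. Since $H+jF$ is ample for large $j$, this number is finite. The class $H-\theta(H)F$ is nef, so $H-\theta F$ is ample for every $\theta<\theta(H)$. Fix a very ample divisor $H_0$ on $Y$.

\begin{pro}\label{step}
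Let $m$ be a positive integer such that $mL$ is Cartier, and let $H=(n+1)H_0+mL$. Then $\theta(H+L)\geq\theta(H)+\epsilon d$.
\end{pro}
\begin{proof}
Fix an integral curve $Z$ which dominates $C$, and a general closed point $z\in Z$. Then $Y$ is smooth at $z$, and the fiber through $z$ has $F$-pure threshold at least $\epsilon$ there. Choose $K_Y$ and $H$ in their linear equivalence classes so that their supports miss $z$. For $q=p^e$ put
\[\W=f_*\Oo_Y(K_Y+S+qH).\]
We view its local sections as rational $n$-forms $\eta$ with $\dv\eta+S+qH\geq0$. Let $R=k(C)$, and let $W$ be the generic stalk of $\W$.

\medskip
\noindent\textbf{Step 1: a bilinear map.}
For $\alpha=\sum_j\varphi_j\otimes\psi_j\in R\otimes_{R^q}R$ and $\eta\in W$, define the rational $q$-canonical form
\[\Psi(\alpha,\eta)=\sum_j\psi_j\,\Ca(\varphi_j\eta)^{\otimes q}.\]
It is well defined by (C1). It is additive in both variables, and $R$-linear in $\alpha$ for the right-hand module structure. By (C2) it is regular at the generic point of $Z$, so it has a restriction $\Psi(\alpha,\eta)|_Z\in\omega_Y^{\otimes q}\otimes k(Z)$.

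Let $J\subset R\otimes_{R^q}R$ be the kernel of multiplication. If $t$ is a local parameter at any point of $C$, then $J$ is generated by $\tau=t\otimes1-1\otimes t$, and $R\otimes_{R^q}R=R[\tau]/(\tau^q)$. For $a<q$ there is a canonical isomorphism $J^a/J^{a+1}\cong\Omega_{R/k}^{\otimes a}$, which sends $\tau^a$ to $(dt)^{a}$. We have
\begin{equation}\label{ePsi}
\Psi(\tau^a,\eta)=\sum_{i=0}^a\binom ai(-t)^{a-i}\,\Ca(t^i\eta)^{\otimes q}.
\end{equation}

Let $a=a(q)<q$ be the largest integer such that $\Psi(J^a,W)|_Z\neq0$. Step 2 shows that it exists for large $q$. For $u\in R$,
\[\Psi(\alpha,u\eta)-u\Psi(\alpha,\eta)=\Psi\bigl(\alpha\,(u\otimes1-1\otimes u),\eta\bigr).\]
If $\alpha\in J^a$, the right-hand side vanishes on $Z$. So $\Psi$ induces a non-zero $R$-linear map
\begin{equation}\label{emap}
\Omega_{R/k}^{\otimes a}\otimes_RW\longrightarrow\omega_Y^{\otimes q}\otimes k(Z).
\end{equation}

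\noindent\textbf{Step 2: $\liminf a(q)/q\geq\epsilon$.}
Let $\beta$ be the blow-up of $z$, with exceptional divisor $E$. The divisor
\[\beta^*H-nE=(n-1)(\beta^*H_0-E)+(2\beta^*H_0-E)+m\beta^*L\]
is ample over $C$. By relative Serre vanishing, the map
\[\W_{f(z)}\longrightarrow\Oo_Y(K_Y+qH)\otimes\Oo_{Y,z}/\mm_z^{nq}\]
is surjective for large $q$.

Let $t$ be a local parameter at $f(z)$, and put $a_0=\nu_t(q)$. Some monomial with all exponents less than $q$ occurs in $t^{a_0}$. Hence there is a monomial $\varphi$ such that $(x_1\cdots x_n)^{q-1}$ occurs in $t^{a_0}\varphi$. Choose $\eta\in\W_{f(z)}$ congruent to $\varphi\,dx$ modulo $\mm_z^{nq}$. Since $t(z)=0$, formula \eqref{ePsi} and (C3) give
\[\Psi(\tau^{a_0},\eta)(z)=\Ca(t^{a_0}\eta)(z)^{\otimes q}\neq0.\]
Therefore $a(q)\geq\nu_t(q)$.

\medskip
\noindent\textbf{Step 3: the poles of \eqref{emap}.}
Let $P\in C$, let $t$ be a local parameter at $P$, and let $\eta\in\W_P$. We work over a neighborhood of $P$. Let $G$ be a prime divisor, and let $h_G$ be its coefficient in $H$.

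If $G\not\subset S$, then (C2) gives $\ord_G\Ca(t^i\eta)+h_G\geq0$. If $G\subset S$, then (C2) gives
\[q\bigl(\ord_G\Ca(t^i\eta)+1+h_G\bigr)\geq i\ord_Gt.\]
Insert these bounds in \eqref{ePsi} and use $\Delta\geq S$. Near $F_P$ we obtain
\[\dv\Psi(\tau^a,\eta)+q(\Delta+H)\geq af^*\Sigma .\]
Both sides are $\Q$-Cartier. Whenever $\Psi(\tau^a,\eta)|_Z\neq0$, the inequality can be pulled back to the normalization $\rho\colon\tilde Z\to Y$ of $Z$. Thus \eqref{emap} extends to a non-zero homomorphism
\begin{equation}\label{ehom}
(f\rho)^*\bigl(\omega_C(\Sigma)^{\otimes a}\otimes\W\bigr)\longrightarrow\Oo_{\tilde Z}\bigl(\rd{q\rho^*(L+H)}\bigr).
\end{equation}

\noindent\textbf{Step 4: degrees.}
Fix $P_0\in C$ and a rational number $\theta<\theta(H)$. Since $H-\theta F_{P_0}$ is ample, Serre vanishing gives
\[H^1(Y,K_Y+S+qH-\rd{q\theta}F_{P_0})=0\]
for large $q$. Hence $H^1(C,\W(-\rd{q\theta}P_0))=0$. For every point $P$, the divisor $(g+1)P_0-P$ is linearly equivalent to an effective divisor. It follows that $\W((g+1-\rd{q\theta})P_0)$ is globally generated. Now \eqref{ehom} yields
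\[q(L+H)\cdot Z\geq\bigl(a(q)\,d+\rd{q\theta}-g-1\bigr)\,F\cdot Z.\]
Divide by $q$ and let $q\to\infty$, using Step 2 and $d\geq0$. Then let $\theta\to\theta(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
The function $\phi(s)=\theta((n+1)H_0+sL)$ is concave for $s\geq0$, being an infimum of affine functions. By Proposition \ref{step}, $\phi(m+1)-\phi(m)\geq\epsilon d$ for arbitrarily large $m$. Concavity gives $\phi(s)\geq\phi(0)+s\epsilon d$ for all $s\geq0$. Letting $s\to\infty$, we get $L\cdot Z\geq\epsilon d\,F\cdot Z$ for every horizontal curve $Z$. For vertical curves this is the hypothesis that $L$ is $f$-nef.
\end{proof}

\begin{lem}\label{count}
In the setting of Corollary \ref{all}, let $\Sigma$ be the set of points with $u_P>2\mu$, and let $s=\#\Sigma$. Then
\[4g+s\leq2\mu\deg A+4.\]
\end{lem}
\begin{proof}
The set $\Sigma$ is finite by the assumption on $F$. The claim is clear if $2g-2+s<0$. Otherwise apply Theorem \ref{pos} with $\epsilon=1/\mu$ and $\Delta=\sum_{P\in\Sigma}F_P/u_P$. We get
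\[\deg A+\frac s{2\mu}\geq\deg A+\sum_{P\in\Sigma}\frac1{u_P}\geq\frac{2g-2+s}\mu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{all} (1) and (2)]
Put $b'=b\cdot(2\mu)!$. By \eqref{eA}, $b'A$ is integral outside $\Sigma$. For $m$ as in (1), Lemma \ref{count} gives
\[\deg\rd{mA}\geq m\deg A-s\geq2\mu\deg A+5-s\geq4g+1.\]
This proves (1).

Assume that $g\geq1$. If $g\geq2$ or $s\geq1$, Lemma \ref{count} gives $\deg A\geq1/(2\mu)$. Otherwise $b'A$ is integral. In both cases $\deg A\geq1/b'$, so $2\mu+5/\deg A\leq6b'$.
\end{proof}

\section{Fibers of non-zero Euler characteristic}\label{schi}
\begin{lem}\label{euler}
Let $f\colon Y\to C$ be a fibration with $Y$ normal and projective, and let $c\in\Q$. If $cF_P$ is a Cartier divisor, then $c\,\chi(\Oo_F)\in\Z$.
\end{lem}
\begin{proof}
The function $j\mapsto\chi(Y,jcF_P)$ is a polynomial. When $jc$ is an integer, it equals $\chi(\Oo_Y)+jc\,\chi(\Oo_F)$, since $f$ is flat. The two expressions therefore agree for all $j$. Take $j=1$.
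\end{proof}

\begin{proof}[Proof of Corollary \ref{all} (3)]
Each divisor $ba_PF_P$ is Cartier, so $b\chi A$ is integral by Lemma \ref{euler}. Hence $mA$ is integral of degree at least $3$. If $g\geq2$, Theorem \ref{pos} with $\Sigma=0$ gives $\deg mA\geq3(2g-2)\geq2g+1$. So $mA$ is very ample in all cases.
\end{proof}

From now on we assume that $p>5$.

\subsection{The general fiber}
\begin{lem}\label{fiber}
Let $F$ be a normal projective surface with hypersurface singularities and $K_F\equiv0$. Assume that $F$ is neither abelian nor bielliptic. Then $\chi(\Oo_F)\in\{1,2\}$, $2K_F\sim0$, and every point of $F$ has multiplicity at most $4$.
\end{lem}
\begin{proof}
Let $\pi\colon\tilde F\to F$ be the minimal resolution. Write $K_{\tilde F}+\Gamma=\pi^*K_F$, where $\Gamma$ is an effective integral exceptional divisor. We first show that $H^1(F,\Oo_F)=0$ and bound the multiplicities.

If $\Gamma=0$, then $F$ has only rational double points and $K_{\tilde F}\equiv0$. Abelian and bielliptic surfaces contain no rational curves, so $\tilde F$ is a K3 or an Enriques surface. Both claims follow.

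Assume that $\Gamma\neq0$. Then $K_{\tilde F}$ is not pseudo-effective and $\tilde F\neq\Pp^2$. So there is a fibration $h\colon\tilde F\to B$ with general fiber $\ell\cong\Pp^1$. Since $\Gamma\cdot\ell=2$, some exceptional curve $\sigma$ dominates $B$ with degree one or two. The trace map shows that
\[H^1(\tilde F,\Oo_{\tilde F})=H^1(B,\Oo_B)\longrightarrow H^1(\sigma^\nu,\Oo_{\sigma^\nu})\]
is injective. It vanishes on the subspace $H^1(F,\Oo_F)$, which is therefore zero.

Let $x\in F$ be a point of multiplicity $\mu\geq3$. It is not a rational singularity. Since $R^1h_*\Oo_{\tilde F}=0$, the set $\pi^{-1}(x)$ is not contained in a fiber of $h$. Let $F_1\to F$ be the blow-up of $x$, with exceptional Cartier divisor $E$. By adjunction $K_{F_1}\equiv-(\mu-2)E$. Let $F_2$ be the minimal resolution of the normalization of $F_1$, and let $E_2$ be the pull-back of $E$. Then
\[K_{F_2}+\Gamma_2+(\mu-2)E_2\equiv0\]
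for an effective divisor $\Gamma_2$. The surface $F_2$ dominates $\tilde F$, and the support of $E_2$ is the whole fiber over $x$. So $E_2\cdot\ell\geq1$, and intersecting with $\ell$ gives $\mu-2\leq2$.

In both cases $\chi(\Oo_F)=1+h^0(K_F)\in\{1,2\}$. By Riemann--Roch, $h^0(2K_F)+h^0(-K_F)\geq1$. Hence $2K_F\sim0$.
\end{proof}

\subsection{The special fibers}
Let $X$ be a projective $\Q$-factorial terminal threefold with $K_X$ nef and of Kodaira dimension one. By Theorem \ref{three} (2), its Iitaka fibration is a morphism $f\colon X\to C$. Terminal threefold singularities are isolated, so $X$ is smooth along $F$.

Assume that $F$ is normal, and neither abelian nor bielliptic. Then Lemma \ref{fiber} applies to $F$. We may thus use the notation of Section \ref{sA} with $b=2$. On every birational model of $X$ we represent the canonical class by $\frac12\dv\omega$.

\begin{pro}\label{coef}
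Let $N$ be as in Lemma \ref{index}. For every $P\in C$ there are integers $w_P$ and $v_P$ such that
\[a_P=\frac{w_P}{2N}-\frac{v_P}{2Nu_P},\qquad1\leq v_P\leq2N.\]
\end{pro}
\begin{proof}
Let $\lambda$ be the log canonical threshold of $F_P$ on $X$. Then $0<\lambda\leq1/u_P$. We will show that $2N(a_P+\lambda)$ is an integer.

Take a log resolution $X'\to X$ of $(X,F_P)$ which is an isomorphism over the generic point of $C$. Let $S'$ be the reduced fiber of $X'$ over $P$. We keep the letter $f$ for the morphisms to $C$. Then
\[K_{X'}+S'=f^*(A+\lambda P)+E,\]
where $E$ is vertical. Over $P$, the coefficients of $E$ are log discrepancies of $(X,\lambda F_P)$. They are non-negative and one of them is zero. Over the other points, $E$ is effective and exceptional. So $E$ is effective and its support contains no whole fiber.

For small $\delta>0$ the pair $(X',S'-\delta f^*P)$ is klt. By Theorem \ref{three} (1) we can run its minimal model program over $C$. This is also a $(K_{X'}+S')$-minimal model program. It contracts only curves in the support of the transform of $E$, so it does not change the general fiber. Its output $(Y,S)$ is $\Q$-factorial and dlt, and $S$ is the reduced fiber over $P$. The transform of $E$ is vertical, effective and nef over $C$, and contains no whole fiber. By Zariski's lemma it is zero. Hence
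\begin{equation}\label{edlt}
K_Y+S=f^*(A+\lambda P).
\end{equation}

We claim that $M=N(K_Y+S)$ is Cartier along $S$. Let $T$ be a component of $S$. By \eqref{edlt}, $K_T+B_T\equiv0$. Lemma \ref{index} shows that $NB_T$ is integral and $M|_T$ is Cartier. By Theorem \ref{three} (3), $M$ is Cartier at the generic point of each curve in $T$. Consider the exact sequence
\[0\longrightarrow\Oo_Y(M-T)\longrightarrow\Oo_Y(M)\longrightarrow\mathcal Q\longrightarrow0.\]
The first two sheaves have depth three by Theorem \ref{three} (4). So $\mathcal Q$ has depth at least two at every closed point of $T$. It agrees with the line bundle $\Oo_T(M|_T)$ outside finitely many points, and is therefore isomorphic to it. By Nakayama's lemma, $\Oo_Y(M)$ is generated by one element at each point of $T$. This proves the claim.

By \eqref{edlt}, the divisor $N(a_P+\lambda)f^*P$ is Cartier on $Y$. Since $\chi(\Oo_F)$ divides $2$, Lemma \ref{euler} shows that $w_P=2N(a_P+\lambda)$ is an integer. By \eqref{eA}, $v_P=2Nu_P\lambda$ is then an integer too. The bounds on $\lambda$ give $1\leq v_P\leq2N$.
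\end{proof}

\section{Boundedness of the Iitaka fibration}\label{sb}
\begin{proof}[Proof of Theorem \ref{mt}]
Let $X$ be the minimal model of $V$. It has the same pluricanonical forms as $V$. By Lemma \ref{fiber}, Corollary \ref{all} and Lemma \ref{count} apply with $b=2$ and $\mu=4$. Thus the set $\Sigma=\{P\mid u_P>8\}$ has at most $8\deg A+4$ elements.

For $P\notin\Sigma$, the number $2\cdot8!\,a_P$ is an integer by \eqref{eA}. Together with Proposition \ref{coef} this gives
\[\deg A=\frac{j}{2N\cdot8!}-\sum_{P\in\Sigma}\frac{v_P}{2Nu_P}\]
for a positive integer $j$. The two sets
\[\Bigl\{\frac j{2N\cdot 8!}\ \Big|\ j\geq1\Bigr\},\qquad\{0\}\cup\Bigl\{-\frac v{2Nu}\ \Big|\ 1\leq v\leq2N,\ u\geq1\Bigr\}\]
satisfy the DCC, and so does any sum of finitely many copies of them. Along a decreasing sequence of volumes, $\#\Sigma$ is bounded. Hence the volumes $\deg A$ satisfy the DCC.

In particular they have a positive minimum $\delta$. It does not depend on $p$, because $N$ does not. By Corollary \ref{all} (1), we may take for $m_0$ any multiple of $2\cdot8!$ which is at least $8+5/\delta$.
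\end{proof}

We end with three examples.

\begin{eg}
The factor $\epsilon$ cannot be omitted from Theorem \ref{pos}. In characteristic three, Raynaud's surfaces \cite{ra} include relatively minimal quasi-elliptic fibrations $Y\to C$ with $g\geq2$, without multiple fibers, and with $\chi(\Oo_Y)=(1-g)/3$. Here $K_Y=f^*A$ with $\deg A=\frac56(2g-2)$, so $K_{Y/C}$ is not nef. A cusp in characteristic three has $F$-pure threshold $2/3$.
\end{eg}

\begin{eg}
Fibers which are not log canonical occur in Theorem \ref{mt}. Let $p=7$. Let $C$ be a curve of genus at least two, and let $t\in k(C)$ be a function which is not a seventh power. Let $\gamma\in k[s]$ have degree five and distinct roots. Consider the Weierstrass surface over $\Pp^1_{k(C)}$ given by
\[y^2=x^3+(s^7-t)\,\gamma(s).\]
It has trivial canonical class. It is regular, because $s^7-t$ is a uniformizer at a closed point of $\Pp^1_{k(C)}$. Over the algebraic closure of $k(C)$ it has one singular point, of the form $y^2=x^3+z^7$. This point is not log canonical, since $\frac12+\frac13+\frac17<1$.

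Let $X\to C$ be a relative minimal model with this generic fiber. Then $K_X=f^*A$ by Zariski's lemma, and Theorem \ref{pos} gives $\deg A\geq g-1>0$. So $X$ has Kodaira dimension one and satisfies the hypotheses of Theorem \ref{mt}.
\end{eg}

\begin{eg}
Let $p>7$. Let $C'$ be the Klein quartic, let $G$ be its simple automorphism group of order $168$, and let
\[F=(x^3y+y^3z+z^3x+u^4=0)\subset\Pp^3.\]
Since $p$ does not divide $168$, the computation in \cite[Example 5.3]{ch} remains valid. It shows that $X=(F\times C')/G$ is a terminal threefold of Kodaira dimension one with Iitaka volume $1/42$. Thus $m_0\geq42$.

The substitution
\[(x,y,z,u)=\bigl(\alpha^{12}\gamma^4,\ \beta^{12}\alpha^4,\ \gamma^{12}\beta^4,\ (\alpha\beta\gamma)^3\delta^7\bigr)\]
shows that the Fermat surface of degree $28$ dominates $F$. For $p\equiv-1\pmod{28}$ this Fermat surface is unirational \cite{sk}, and then $X$ is uniruled.
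\end{eg}

\end{document}
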